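\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{fact}[teo]{Fact}
\newtheorem{conj}[teo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}

\title[$SU(2)$-abelian hyperbolic manifolds]{$SU(2)$-abelian hyperbolic manifolds\\ from once-punctured torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct infinitely many closed hyperbolic $3$-manifolds whose fundamental groups have no irreducible $SU(2)$-representation. They are Dehn fillings of a single one-cusped hyperbolic manifold, so the cyclic surgery theorem has no $SU(2)$ analogue. This manifold is a once-punctured torus bundle, and we prove that it is the only hyperbolic one with infinitely many such fillings: two other bundles have six and fourteen, and all the rest have at most three. Finally, we show that the rational homology spheres we construct are Heegaard Floer L-spaces.
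\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to show that there are infinitely many closed hyperbolic $SU(2)$-abelian $3$-manifolds, and to determine which hyperbolic once-punctured torus bundles have infinitely many $SU(2)$-abelian Dehn fillings. Here a manifold is \emph{$SU(2)$-abelian} when its fundamental group has no homomorphism to $SU(2)$ with non-abelian image. For rational homology spheres this is the same as being \emph{$SU(2)$-cyclic}.

Sivek and Zentner \cite{SZa} classified the closed $SU(2)$-abelian manifolds in seven of the eight geometries. Motegi \cite{Mot} found toroidal examples, and Bascape \cite{Bas} classified the examples made of two Seifert pieces, each fibred over a disk with two singular fibers. In the remaining geometry, the hyperbolic one, only sporadic examples seem to have been known. Building on work of Cornwell \cite{Cor}, Sivek and Zentner showed that the branched double covers of the knots $8_{18}$ and $10_{109}$ are $SU(2)$-abelian.

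A related question is how many $SU(2)$-cyclic fillings a one-cusped hyperbolic manifold can have. By the cyclic surgery theorem \cite{CGLS}, at most three of its fillings have cyclic fundamental group, and their slopes are at distance one from each other. In \cite{SZa} there are hyperbolic manifolds with four $SU(2)$-cyclic fillings, and the largest distance recorded there between two such fillings is three. Among knots in $S^3$, only torus knots are expected to have infinitely many $SU(2)$-cyclic surgeries \cite{SZb}. We show that for general one-cusped hyperbolic manifolds there is no bound, either on the number of fillings or on their distance.

Let $F$ be a torus with one boundary component. Write $\pi_1(F)=\langle a,b\rangle$, with boundary class $\lambda=aba^{-1}b^{-1}$. The following automorphisms fix $\lambda$:
\begin{equation}\label{eq: RL}
R\colon (a,b)\mapsto(a,ba),\qquad L\colon (a,b)\mapsto(ab,b),\qquad \iota\colon (a,b)\mapsto(ga^{-1}g^{-1},gb^{-1}g^{-1}),
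\end{equation}
where $g=ab$. A \emph{positive word} is a composition $\psi$ of copies of $R$ and $L$ in which both letters occur. Since $\iota$ acts as $-1$ on homology, we write $-\psi$ for $\psi\circ\iota$. For $\varphi=\pm\psi$, let $M_\varphi$ be the $F$-bundle over the circle with
\[
\pi_1(M_\varphi)=\langle a,b,t\mid tat^{-1}=\varphi(a),\ tbt^{-1}=\varphi(b)\rangle.
\]
These are exactly the orientable hyperbolic once-punctured torus bundles. The elements $t$ and $\lambda$ form a basis of $\pi_1(\partial M_\varphi)$. For $N\in\Z\cup\{\infty\}$, let $\gamma_N$ be the slope $t^p\lambda^q$ with $p/(p+2q)=N$. Explicitly,
\[
\gamma_N=t^N\lambda^{(1-N)/2}\ \text{ for $N$ odd},\qquad \gamma_N=t^{2N}\lambda^{1-N}\ \text{ for $N$ even},\qquad \gamma_\infty=t^2\lambda^{-1}.
\]

\begin{teo}\label{teo: main}
Let $X=M_{-R^2L^2}$. The Dehn filling $X(\gamma_N)$ is $SU(2)$-abelian for every $N\in\Z$. For $N\ge1$ these fillings are pairwise non-homeomorphic rational homology spheres, and all but at most ten of them are hyperbolic.
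\end{teo}

The manifold $X$ is m135 in the SnapPea census. The next result shows that it is exceptional. Rotating a positive word cyclically, or exchanging its two letters, does not change the homeomorphism type of $M_{\pm\psi}$. We call $\psi$ \emph{small} if it is one of $RL$, $R^2L$, $R^2L^2$ up to these operations.

\begin{teo}\label{teo: classification}
Let $\psi$ be a positive word and $\varphi=\pm\psi$.
\begin{enumerate}
\item If $\psi\in\{RL,R^2L,R^2L^2\}$, then $M_\varphi(\gamma)$ is $SU(2)$-abelian if and only if $\gamma$ is listed in Table \ref{table}.
\item If $\psi$ is not small, then $M_\varphi$ has at most three $SU(2)$-abelian slopes. Each of them has the form $t^p\lambda^q$ with $p\in\{1,2\}$, and their ratios $q/p$ differ by at most $1$.
\end{enumerate}
In particular, $X$ is the only hyperbolic once-punctured torus bundle with infinitely many $SU(2)$-abelian fillings.
\end{teo}

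\begin{table}[ht]
\begin{tabular}{lll}
Monodromy $\varphi$ & $SU(2)$-abelian slopes & Number\\[2pt]
\hline\\[-9pt]
$RL$, $R^2L$, $R^2L^2$ & $t$ & $1$\\[2pt]
$-RL$ & $\gamma_N$ with $-2\le N\le2$, and $\gamma_\infty$ & $6$\\[2pt]
$-R^2L$ & $\gamma_N$ with $-3\le N\le10$ & $14$\\[2pt]
$-R^2L^2$ & $\gamma_N$ with $N\in\Z$ & $\infty$\\[2pt]
\hline
\end{tabular}
\medskip
\caption{The $SU(2)$-abelian slopes of the bundles with small monodromy.}
\label{table}
\end{table}

In the last three rows, the fillings along $\gamma_0=\lambda$ are the three $SU(2)$-abelian Sol manifolds of \cite{SZa}. Part (2) of Theorem \ref{teo: classification} is an upper bound, and we do not decide which of the slopes it allows actually occur. Since $H_1(X;\Z)$ has torsion, $X$ is not a knot exterior in $S^3$, and the conjecture of \cite{SZb} is unaffected.

The manifold $X$ also gives toroidal examples of a different kind from those in \cite{Mot,Bas}.

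\begin{cor}\label{cor: toroidal}
There is a closed $SU(2)$-abelian $3$-manifold with a single JSJ torus whose two JSJ pieces are both hyperbolic.
\end{cor}

New $SU(2)$-abelian manifolds provide tests for the following conjecture of Zhang.

\begin{conj}[\cite{Zha}]\label{conj}
Every $SU(2)$-abelian rational homology sphere is a Heegaard Floer L-space.
\end{conj}

\begin{teo}\label{teo: L-space}
Conjecture \ref{conj} holds for all the fillings in Table \ref{table}. In particular, $X(\gamma_N)$ is an L-space for every $N\neq0$.
\end{teo}

The proofs of Theorems \ref{teo: main} and \ref{teo: classification} use no gauge theory. For $X$, two trace equations combine into a sum of two squares, and this forces every irreducible representation to be binary dihedral. For a general bundle, we view representations as fixed points of the monodromy on a family of $2$-spheres. An index count connects an abelian representation to a dihedral one, and the holonomy of $t$ has to move by a definite amount between them.

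This action on spheres was studied by Goldman \cite{Gol} and Brown \cite{Bro}. Frohman \cite{Fro} used Lefschetz numbers to find representations of fibred knot groups. For $R^mL$ the fixed curves are the known character varieties, see \cite{Kla,BP}. The principle that infinitely many $SU(2)$-cyclic fillings go together with a peripheral element of constant holonomy is due to Sivek and Zentner \cite{SZb}.

\subsection*{Organization}
Section \ref{sec: notation} fixes the notation, and Section \ref{sec: general} collects four lemmas on representations of $\pi_1(F)$. Section \ref{sec: X} treats $X$ and can be read directly after Section \ref{sec: notation}. In Section \ref{sec: Z} we set up the fixed point problem, which we study for small words in Section \ref{sec: small} and for the other words in Section \ref{sec: large}. Theorems \ref{teo: main} and \ref{teo: classification} are proved in Section \ref{sec: main}, Corollary \ref{cor: toroidal} in Section \ref{sec: applications}, and Theorem \ref{teo: L-space} in Section \ref{sec: L-spaces}.

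\section{Notation}\label{sec: notation}
We identify $SU(2)$ with the unit quaternions, so that $\Tr=2\re$, and $\R^3$ with the imaginary quaternions. The Euclidean inner product is $\langle\cdot,\cdot\rangle$. For a unit vector $n\in\R^3$ we write $e^{\theta n}=\cos\theta+n\sin\theta$ and $T_n=\{e^{\theta n}\mid\theta\in\R\}$. A representation is \emph{central} if its image lies in $\{\pm1\}$, and \emph{irreducible} if its image is not abelian. When a representation $\rho$ is fixed, we often write $a,b,t,\lambda$ for their images.

\begin{fact}\label{fact: torus}
The centralizer of a non-central element of $T_n$ is $T_n$. An element of the normalizer of $T_n$ either lies in $T_n$ or is a unit vector of $\R^3$ orthogonal to $n$. In the second case it acts on $T_n$ by inversion.
\end{fact}

\begin{fact}[see \cite{Gol}]\label{fact: characters}
The character $(x,y,z)=(\Tr a,\Tr b,\Tr ab)$ identifies the space of conjugacy classes of representations $\pi_1(F)\to SU(2)$ with
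\[
B=\{(x,y,z)\in[-2,2]^3\mid \kappa\le2\},\qquad \kappa=x^2+y^2+z^2-xyz-2 .
\]
Moreover $\Tr\lambda=\kappa$.
\end{fact}

We define $\beta\in[0,\pi]$ by $\kappa=2\cos\beta$. Thus $a$ and $b$ commute exactly when $\beta=0$. If $\beta=\pi$ they anticommute, and the representation is conjugate to $\rho_0\colon(a,b)\mapsto(i,j)$, whose character is the origin.

\subsection{Conventions for punctured torus bundles}
The automorphisms of $\pi_1(F)$ that fix $\lambda$ form a group $\Gamma$. It is the mapping class group of $F$ relative to the boundary, and it is generated by $R$ and $L$. On $H_1(F;\Z)=\Z^2$ these act by $\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$. The matrix $A$ of a positive word $\psi$ has $\Tr A>2$. For the description of hyperbolic bundles by positive words we refer to \cite{Gue}.

For $\varphi\in\Gamma$, the map $\rho\mapsto\rho\circ\varphi$ induces a polynomial homeomorphism $\Phi_\varphi$ of $B$ that preserves $\kappa$. We have $\Phi_{\varphi\varphi'}=\Phi_{\varphi'}\Phi_\varphi$. The identity $\Tr gh+\Tr gh^{-1}=\Tr g\Tr h$ gives
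\begin{equation}\label{eq: Phi}
\Phi_R(x,y,z)=(x,z,xz-y),\qquad \Phi_L(x,y,z)=(z,y,yz-x),\qquad \Phi_\iota=\mathrm{id}.
\end{equation}

A slope is an element $\gamma=t^p\lambda^q$ with $\gcd(p,q)=1$, taken up to inversion. The group $\pi_1(M_\varphi(\gamma))$ is the quotient of $\pi_1(M_\varphi)$ by the normal closure of $\gamma$. Hence
\begin{equation}\label{eq: homology}
H_1(M_{\pm\psi}(\gamma);\Z)\cong\coker(\pm A-I)\oplus\Z/p\Z .
\end{equation}
We set $\varepsilon=1$ if $p$ is odd and $\varepsilon=2$ if $p$ is even, and we put $r=p+2q$. The slopes with $|r|\in\{1,2\}$ are exactly the $\gamma_N$ with $N\in\Z$, and for these $|r|=\varepsilon$. The only slope with $r=0$ is $\gamma_\infty$.

\section{Some general results}\label{sec: general}

\begin{lemma}\label{lemma: axis}
Let $\rho\colon\pi_1(F)\to SU(2)$ satisfy $\lambda=e^{\beta n}$ with $0<\beta<\pi$. Then
\[
\big(\langle a,n\rangle,-\langle b,n\rangle,\langle ab,n\rangle\big)=\tfrac12\tan(\beta/2)\,(x,y,z).
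\]
\end{lemma}
\begin{proof}
For any quaternion $g$ we have $\re(g\lambda)=\re(g)\cos\beta-\langle g,n\rangle\sin\beta$. So $\re(g\lambda)=\re(g)$ implies $\langle g,n\rangle=-\tan(\beta/2)\re(g)$. This applies to $g=a^{-1}$, $g=b$ and $g=(ab)^{-1}$, because $a^{-1}\lambda=ba^{-1}b^{-1}$, $\lambda b=aba^{-1}$ and $(ab)^{-1}\lambda=(ba)^{-1}$.
\end{proof}

\begin{lemma}\label{lemma: iota}
Under the same hypotheses, $\rho\circ\iota$ is the conjugate of $\rho$ by $e^{(\beta-\pi)n/2}$.
\end{lemma}
\begin{proof}
The quaternion $c=ab-ba$ is twice the cross product of the imaginary parts of $a$ and $b$. It is nonzero, and conjugation by $c^{-1}$ inverts both $a$ and $b$. By \eqref{eq: RL}, $\rho\circ\iota$ is therefore the conjugate of $\rho$ by $abc^{-1}$. Since $c=(1-\lambda^{-1})ab$, this element is the inverse of $1-\lambda^{-1}=2\sin(\beta/2)e^{(\pi-\beta)n/2}$.
\end{proof}

For $\varphi\in\Gamma$, let $\Theta_\varphi\in SO(3)$ be the unique rotation with $\rho_0\circ\varphi=\Theta_\varphi\circ\rho_0$. Let $D_\varphi$ be the derivative of $\Phi_\varphi$ at the origin, and let $J=\mathrm{diag}(1,-1,1)$.

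\begin{lemma}\label{lemma: origin}
We have $D_\varphi^{-1}=J\Theta_\varphi J$. In particular $D_\varphi$ is a rotation.
\end{lemma}
\begin{proof}
Both sides are homomorphisms in $\varphi$, so it suffices to consider $R$ and $L$. The rotations $\Theta_R$ and $\Theta_L$ send $(i,j,k)$ to $(i,-k,j)$ and $(k,j,-i)$ respectively. From \eqref{eq: Phi} we get $D_R=\Theta_R$ and $D_L=\Theta_L^{-1}$. Conjugation by $J$ inverts $\Theta_R$ and fixes $\Theta_L$.
\end{proof}

\begin{lemma}\label{lemma: central}
Let $\psi$ be a positive word. A central character fixed by $\Phi_\psi$ is an isolated fixed point of $\Phi_\psi$ in $B$.
\end{lemma}
\begin{proof}
Otherwise there are non-central representations $\rho_m$, with $\rho_m\circ\psi$ conjugate to $\rho_m$, that converge to a $\psi$-invariant central representation. After multiplying by the limit, we may assume that the limit is trivial. Write $\rho_m(a)=\exp u_m$ and $\rho_m(b)=\exp v_m$ with $c_m=|u_m|+|v_m|\to0$. Along a subsequence, $(u_m,v_m)/c_m$ converges to a nonzero pair of vectors, which defines a linear map $U\colon H_1(F;\R)\to\R^3$.

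For every $g\in\pi_1(F)$ we have $|\rho_m(g)-1|/c_m\to|U[g]|$. The left side is invariant under conjugation of $\rho_m$. Hence $|UAh|=|Uh|$ for all $h\in\Z^2$, and so for all $h\in\R^2$. The matrix $A$ has a basis of eigenvectors whose eigenvalues have modulus different from $1$. Thus $U=0$, a contradiction.
\end{proof}

\section{The bundle $X$}\label{sec: X}
In this section $\psi=R^2L^2$. Thus $\psi(b)=ba^2$, $\psi(a)=a(ba^2)^2$ and $\psi(ab^{-2})=a$.

\begin{lemma}\label{lemma: squares}
Let $\rho\colon\pi_1(F)\to SU(2)$ be a non-central representation whose character is fixed by $\Phi_\psi$. Then $\Tr a=\Tr b=0$. Conversely, if $\Tr a=\Tr b=0$, then $\rho\circ\psi$ sends $(a,b)$ to $(a^{-1},b^{-1})$.
\end{lemma}
\begin{proof}
Write $a=a_0+u$ and $b=b_0+v$, with $a_0,b_0\in\R$ and $u,v\in\R^3$. By hypothesis $\re(ba^2)=b_0$ and $\re(ab^{-2})=a_0$. Since $a^2=2a_0a-1$ and $b^{-2}=2b_0b^{-1}-1$, these equations read
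\[
a_0\big(a_0b_0-\langle u,v\rangle\big)=b_0\qquad\text{and}\qquad b_0\big(a_0b_0+\langle u,v\rangle\big)=a_0 .
\]
Equivalently, $a_0\langle u,v\rangle=-b_0|u|^2$ and $b_0\langle u,v\rangle=a_0|v|^2$. Multiplying the first by $b_0$ and the second by $a_0$, we obtain
\[
a_0^2|v|^2+b_0^2|u|^2=0 .
\]
Both summands vanish. If $u\ne0$, then $b_0=0$, so $v\neq0$ and $a_0=0$. The case $v\ne0$ is symmetric. This proves the first statement.

If $a_0=b_0=0$, then $a^2=b^2=-1$. Hence $ba^2=b^{-1}$ and $a(ba^2)^2=a^{-1}$.
\end{proof}

\begin{prop}\label{prop: X}
The irreducible representations $\pi_1(X)\to SU(2)$ are exactly the assignments
\[
a,b\ \text{unit vectors of $\R^3$ with }b\ne\pm a,\qquad t=\pm ab .
\]
Each of them sends $\gamma_\infty$ to $1$. The image of $t$ is non-central, and every non-central element occurs.
\end{prop}
\begin{proof}
Let $\rho$ be irreducible. Its restriction to $\pi_1(F)$ is non-central, and the character of this restriction is fixed by $\Phi_{-\psi}=\Phi_\psi$. By Lemma \ref{lemma: squares}, $a$ and $b$ are unit vectors.

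For any two unit vectors $a,b$, the same lemma shows that $\rho\circ\psi$ inverts $a$ and $b$ and sends $ab$ to $a^{-1}b^{-1}=ab$. By \eqref{eq: RL}, $\rho\circ\psi\circ\iota$ is the conjugate of $\rho$ by $ab$. So the relations of $\pi_1(X)$ say precisely that $(ab)^{-1}t$ commutes with $a$ and $b$. If $b=\pm a$, this makes $\rho$ abelian. Otherwise it means that $t=\pm ab$.

In the latter case $\lambda=(ab)^2=t^2$, so $\gamma_\infty$ is sent to $1$. Finally, $\re(ab)=-\langle a,b\rangle$ takes exactly the values in $(-1,1)$.
\end{proof}

\begin{cor}\label{cor: X}
The filling $X(\gamma)$ is $SU(2)$-abelian if and only if $\gamma=\gamma_N$ for some $N\in\Z$.
\end{cor}
\begin{proof}
We have $\gamma=t^p\lambda^q=t^r\gamma_\infty^{-q}$. By Proposition \ref{prop: X}, some irreducible representation kills $\gamma$ if and only if some non-central element of $SU(2)$ has trivial $r$-th power. This happens exactly when $|r|\notin\{1,2\}$.
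\end{proof}

\section{The fixed point set $Z$}\label{sec: Z}
From now on $\psi$ is any positive word and $\varphi=\pm\psi$.

The radial derivative $x\kappa_x+y\kappa_y+z\kappa_z$ equals $2(x^2+y^2+z^2)-3xyz$. By the inequality of arithmetic and geometric means, it is positive on $(-2,2)^3\setminus\{0\}$. On the faces $x=\pm2$ we have $\kappa=2+(y\mp z)^2\ge2$, and similarly on the other faces. Therefore each ray from the origin meets each level $\beta\in[0,\pi)$ of $B$ exactly once, and $v\mapsto(v/|v|,\beta)$ is a homeomorphism $B\setminus\{0\}\to S^2\times[0,\pi)$.

In these coordinates $\Phi_\varphi$ is a family of maps $f_\beta\colon S^2\to S^2$. Since $D_\varphi$ is a rotation, the family extends continuously to $\beta=\pi$ by $f_\pi=D_\varphi$.

\begin{defn}
Let $Z$ be the set of all $(\xi,\beta)\in S^2\times[0,\pi]$ with $f_\beta(\xi)=\xi$, with the central characters removed. We write $Z_\beta$ for its slice at level $\beta$.
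\end{defn}

By Lemma \ref{lemma: central}, $Z$ is compact. A point of $Z_0$ is the character of a non-central abelian representation $\rho$ of $\pi_1(F)$. By Fact \ref{fact: torus}, exactly one of $\rho\circ\varphi=\rho$ and $\rho\circ\varphi=\rho^{-1}$ holds. We call the point \emph{abelian} in the first case and \emph{dihedral} in the second. The \emph{irreducible points} of $Z$ are the dihedral points together with all points where $\beta>0$.

\begin{prop}\label{prop: alpha}
There is a continuous function $\alpha\colon Z\to\R/\pi\Z$ with the following properties.
\begin{enumerate}
\item For $0<\beta<\pi$, the representations of $\pi_1(M_\varphi)$ over a point of $Z_\beta$ satisfy $\lambda=e^{\beta n}$ and $t=\pm e^{\alpha n}$ for some $n$.
\item We have $\alpha=0$ at abelian points and $\alpha=\pi/2$ at dihedral points.
\item On $Z_\pi$ we have $\alpha(-\xi,\pi)=-\alpha(\xi,\pi)$, and $\alpha$ is constant up to sign.
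\item The filling $M_\varphi(t^p\lambda^q)$ is $SU(2)$-abelian if and only if $p\alpha+q\beta\notin\varepsilon\pi\Z$ at every irreducible point of $Z$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider triples $(\rho,n,\beta)$, where $\rho\colon\pi_1(M_\varphi)\to SU(2)$ is non-central on $\pi_1(F)$, $n$ is a unit vector and $\beta\in[0,\pi]$. Put $v=(x,y,z)$ and $v'=(\langle a,n\rangle,-\langle b,n\rangle,\langle ab,n\rangle)$. Let $\widetilde Z$ be the set of triples such that
\[
\lambda=e^{\beta n},\qquad t\in T_n,\qquad 2\cos(\beta/2)\,v'=\sin(\beta/2)\,v .
\]
It is compact by Lemma \ref{lemma: central}. The equation $t=\pm e^{\alpha n}$ defines a continuous function $\alpha\colon\widetilde Z\to\R/\pi\Z$.

The vectors $v$ and $v'$ lie on a common ray. They are not both zero: $v=0$ only for $\beta=\pi$, and then $a,b,ab$ is an orthonormal basis of $\R^3$. So we have a continuous map $P(\rho,n,\beta)=(\xi,\beta)$, where $\xi$ is the direction of $v+v'$. We check that $P(\widetilde Z)=Z$ and that $\alpha$ is constant on the fibers of $P$.

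\textbf{Case i) $0<\beta<\pi$.} The third equation follows from the first by Lemma \ref{lemma: axis}. A representation of $\pi_1(F)$ at this level extends to $\pi_1(M_\varphi)$ if and only if its character is fixed. The image of $t$ is then unique up to sign, and it lies in $T_n$ because it commutes with $\lambda$.

\textbf{Case ii) $\beta=0$.} The image of $\pi_1(F)$ lies in a unique circle $T_m$, and the third equation says that $n$ is orthogonal to $m$. Over an abelian point, $t$ lies in $T_m\cap T_n=\{\pm1\}$. Over a dihedral point, $t$ is a unit vector in $T_n$, so $t=\pm n$. In both situations these values do define representations.

\textbf{Case iii) $\beta=\pi$.} After conjugation, $\rho$ restricts to $\rho_0$. Then $\xi=Jn$, and $t$ is one of the two lifts of $\Theta_\varphi$. The condition $t\in T_n$ means that $\Theta_\varphi n=n$. By Lemma \ref{lemma: origin}, this is equivalent to $D_\varphi\xi=\xi$.

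Hence $P$ is a quotient map onto $Z$, and $\alpha$ descends to a continuous function satisfying (1)--(3).

A triple has $\rho$ irreducible if and only if it lies over an irreducible point. Moreover, every irreducible $\rho$ belongs to a triple. Indeed, if $\lambda\ne\pm1$, then $n$ is determined by $\lambda$. If $\lambda=-1$, choose any $n$ with $t\in T_n$. If $\lambda=1$, choose $n=t$, using Fact \ref{fact: torus}. Finally, the sign of $t$ can always be changed, and $t=\pm e^{\alpha n}$ gives $t^p\lambda^q=(\pm1)^pe^{(p\alpha+q\beta)n}$. This proves (4).
\end{proof}

\begin{lemma}\label{lemma: level zero}
The set $Z_0$ is finite, and each of its points has fixed point index $\pm1$ for $f_0$. The points of index $-1$ are the abelian ones if $\varphi=\psi$, and the dihedral ones if $\varphi=-\psi$. A point of index $-1$ exists if and only if $\psi$ is not small.
\end{lemma}
\begin{proof}
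The level $\beta=0$ is the quotient of the torus $\mathrm{Hom}(\Z^2,U(1))$ by inversion, and $f_0$ is induced by $A$. The quotient map is a local homeomorphism away from the central characters. Near a point with $\rho\circ\psi=\rho^{\pm1}$, the map $f_0$ is thus conjugate to the linear map $\pm A^{T}$. The index is the sign of $\det(I\mp A)=2\mp\Tr A$, so it is $-1$ exactly when $\rho\circ\psi=\rho$. As $\iota$ inverts abelian representations, this gives the first two statements.

The $\psi$-invariant elements of the torus form the dual group of $\coker(A-I)$, which has order $\Tr A-2$. They are all central exactly when this group is killed by $2$. That means either $\Tr A\in\{3,4\}$, or $\Tr A=6$ and $A\equiv I \pmod 2$. A cyclic word with at least four syllables has trace at least $\Tr(RLRL)=7$, and $R^mL^n$ has trace $mn+2$. The condition therefore singles out the small words.
\end{proof}

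\section{The small words}\label{sec: small}
The set $Z$ is the same for $\psi$ and $-\psi$. For $0<\beta<\pi$, Lemma \ref{lemma: iota} allows us to write
\begin{equation}\label{eq: delta}
\alpha=\tfrac\pi2+\delta\ \text{ for }\varphi=\psi,\qquad\qquad \alpha=\tfrac\beta2+\delta\ \text{ for }\varphi=-\psi,
\end{equation}
with the same function $\delta$.

\begin{lemma}\label{lemma: arcs}
Let $\psi\in\{RL,R^2L,R^2L^2\}$. The part of $Z$ with $0<\beta<\pi$ consists of two open arcs. On each of them $\beta$ tends to $0$ at one end and to $\pi$ at the other. Moreover, $\delta$ has a continuous lift to $(-\pi/2,\pi/2)$, which tends to $0$ as $\beta\to0$ and has the following description.
\begin{enumerate}
\item If $\psi=R^2L^2$, then $\delta=0$.
\item If $\psi=RL$, then $\delta$ has opposite signs on the two arcs, $0<|\delta|<\beta/4$, and $|\delta|\to\pi/6$ as $\beta\to\pi$.
\item If $\psi=R^2L$, then $\delta>0$, and each arc has a parameter $w\in(0,1)$ for which
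\[
\sin^2\delta=\frac{w(1-w)}{4(1+w)},\qquad \cos\frac\beta2=\sqrt w\,\cos\delta,\qquad \sin\delta=\frac{\sqrt w}{2+w}\,\sin\frac\beta2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $\psi=R^2L^2$, Lemma \ref{lemma: squares} shows that the arcs are $x=y=0$, $0<|z|<2$. For $\varphi=\psi$ the element $t$ inverts $a$, so it is a unit vector. This proves (1).

Let $\varphi=\psi=R^mL$. Since $\psi(ab^{-1})=a$, we have $a^{-1}ta=tb$, and so $\re(t)=\re(tb)$. By Lemma \ref{lemma: axis} this reads $(2-y)\cos\alpha=y\sin\alpha\tan(\beta/2)$. As $|y|<2$, we can take $|\delta|<\pi/2$, and
\begin{equation}\label{eq: tan}
\tan\delta=k\tan(\beta/2),\qquad\text{where } k=\frac{-y}{2-y}.
\end{equation}
A character is fixed if and only if $\Phi_R^m(x,y,z)=\Phi_L^{-1}(x,y,z)=(xy-z,y,x)$. The first coordinate gives $xy-z=x$. Therefore $4\cos^2(\beta/2)=\kappa+2=x^2+y^2-xz$.

For $m=1$ the equations are $z=y$ and $x+y=xy$. Their solutions are $x=2k/(k+1)$ and $y=z=2k/(k-1)$. Substituting, and using \eqref{eq: tan}, we find
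\[
\sin^2\frac\beta2=\frac{1-5k^2}{(1-k^2)^2}\qquad\text{and}\qquad\sin^2\delta=\frac{1-5k^2}{4(1-k^2)} .
\]
The arcs are given by $0<k^2<1/5$, and $\delta$ has the sign of $k$. Moreover $\sin|\delta|\le\frac12\sin(\beta/2)<\sin(\beta/4)$. This proves (2).

For $m=2$ the equations are $z=x(y-1)$ and $x^2(y-1)=2y$. They have no solution with $0<y<2$ and $|x|\le2$. Put $w=-y\ge0$, so that $x^2=2w/(1+w)$. Then
\[
\cos^2\frac\beta2=\frac{w(w^2+3w+4)}{4(1+w)}\qquad\text{and}\qquad\sin^2\frac\beta2=\frac{(1-w)(2+w)^2}{4(1+w)} .
\]
The arcs are given by $0<w<1$ and the sign of $x$. Now (3) follows from \eqref{eq: tan}, with $k=w/(2+w)$.
\end{proof}

By Lemma \ref{lemma: level zero}, for a small word all points of $Z_0$ are dihedral if $\varphi=\psi$, and abelian if $\varphi=-\psi$. By Proposition \ref{prop: alpha}(2)--(3), the values of $\alpha$ on $Z_0$ and $Z_\pi$ are exactly its limits along the two arcs. So in Proposition \ref{prop: alpha}(4) it suffices to test the arcs, including both ends if $\varphi=\psi$, and only the end $\beta=\pi$ if $\varphi=-\psi$.

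\begin{lemma}\label{lemma: estimate}
Let $\psi=R^2L$ and $N\in\Z$. The inequalities $0<N\delta+\beta/2<\pi$ hold for all $w\in(0,1)$ if and only if $-3\le N\le10$.
\end{lemma}
\begin{proof}
We have $\sqrt w/(2+w)\le1/3$, so $\sin\delta\le\frac13\sin(\beta/2)<\sin(\beta/6)$. Also $\delta/\beta\to1/6$ as $w\to1$. Hence the left inequality holds for all $w$ exactly when $N\ge-3$.

At $w=1/3$ we have $\delta>1/\sqrt{24}>0.204$ and $\cos(\beta/2)<1/\sqrt3$, so $\beta/2>0.95$. Thus $11\delta+\beta/2>\pi$. It remains to prove that $10\delta+\beta/2<\pi$ for all $w$.

Since $w(1-w)/(1+w)\le3-2\sqrt2$, we have $\sin\delta<0.208$. Therefore $\delta\le1.01\sin\delta$ and $\cos\delta>0.97$. Put $s=\sqrt w$. The inequalities $\sqrt{1-s^2}\le(2-s)/\sqrt3$ and $\sqrt{1+s^2}\ge(2+s)/\sqrt5$ are both equivalent to $(2s-1)^2\ge0$. They give
\[
10\delta\le5.05\,s\sqrt{\frac{1-s^2}{1+s^2}}\le6.52\,\frac{s(2-s)}{2+s}.
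\]
On the other hand, $\pi-\beta/2\ge\pi/2+\cos(\beta/2)>1.57+0.97s$. We conclude because
\[
(1.57+0.97s)(2+s)-6.52\,s(2-s)=7.49s^2-9.53s+3.14
\]
has negative discriminant.
\end{proof}

\begin{prop}\label{prop: small}
The first three rows of Table \ref{table} list exactly the $SU(2)$-abelian slopes of the corresponding bundles.
\end{prop}
\begin{proof}
Let $\gamma=t^p\lambda^q$ and $G=p\alpha+q\beta$, where $\alpha$ is lifted to $\R$ by \eqref{eq: delta}.

\textbf{Case i) $\varphi=\psi$.} Here $G=p\pi/2+p\delta+q\beta$. If $4$ divides $p$, then $G\in2\pi\Z$ at a dihedral point, and $M_\varphi(\gamma)$ is not $SU(2)$-abelian. Otherwise $p\pi/2$ lies halfway between two consecutive elements of $\varepsilon\pi\Z$. So $M_\varphi(\gamma)$ is $SU(2)$-abelian if and only if $|p\delta+q\beta|<\varepsilon\pi/2$ on both closed arcs. At the end $\beta=\pi$ of at least one arc, the left side is at least $|q|\pi$. This forces $q=0$, that is, $\gamma=t$. For $\gamma=t$ the condition holds, since $|\delta|<\pi/2$ on the closed arcs.

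In the two remaining cases $G=p\delta+r\beta/2$, and we may assume $r\ge0$. Since $G\to0$ as $\beta\to0$, the filling is $SU(2)$-abelian if and only if $0<|G|<\varepsilon\pi$ on both arcs for $0<\beta\le\pi$. Recall that $r\equiv p\pmod2$. If $r=\varepsilon$, then $\gamma=\gamma_N$ and $G=\varepsilon(N\delta+\beta/2)$, where $N=p/\varepsilon$.

\textbf{Case ii) $\varphi=-RL$.} If $r=0$, then $\gamma=\gamma_\infty$ and $|G|=2|\delta|$, so the condition holds. If $r>0$, the ends $\beta=\pi$ impose $|p|\pi/6+r\pi/2<\varepsilon\pi$. This forces $r=\varepsilon$ and $|N|\le2$. Conversely, if $|N|\le2$, then $|N\delta|<\beta/2$, and so $0<N\delta+\beta/2<\pi$.

\textbf{Case iii) $\varphi=-R^2L$.} At $\beta=\pi$ we have $\delta=0$ and $G=r\pi/2$. The condition there is equivalent to $r=\varepsilon$. Lemma \ref{lemma: estimate} now gives the conclusion.
\end{proof}

\section{The remaining words}\label{sec: large}
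We use two standard facts about a compact metric space. First, a component that misses a closed set has an open and closed neighborhood missing that set. Second, if $K$ is compact and connected and $E\subsetneq K$ is closed and nonempty, then the closure of every component of $K\setminus E$ meets $E$. The latter is the boundary bumping theorem; see \cite[Chapter V]{Nad} for both.

\begin{lemma}\label{lemma: components}
Every component of $Z$ that meets $Z_\pi$ also meets $Z_0$. If $\psi$ is not small, then some component of $Z$ contains both an abelian point and a dihedral point.
\end{lemma}
\begin{proof}
Let $U\subseteq Z$ be open and closed. Then $U$ is compact and open in the whole fixed point set of the family $f_\beta$. By the homotopy invariance of the fixed point index \cite[VII.5]{Dol}, the index of $U\cap Z_\beta$ for $f_\beta$ is an integer $\mathrm{ind}(U)$ independent of $\beta$.

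We compute it at $\beta=\pi$. The rotation $D_\varphi$ either has two fixed points, each of index $1$, or is the identity, in which case its fixed set is connected and has index $2$. Hence $\mathrm{ind}(U)\ge0$, and the inequality is strict when $U$ meets $Z_\pi$.

If a component met $Z_\pi$ but not $Z_0$, it would lie in such a set $U$ missing $Z_0$. Then $\mathrm{ind}(U)$ would be both positive and zero. This proves the first statement.

If $\psi$ is not small, then $Z_0$ contains a point of index $-1$ by Lemma \ref{lemma: level zero}. Suppose that its component contains no point of $Z_0$ of index $+1$. Then it lies in a set $U$ with the same property, and $\mathrm{ind}(U)<0$, which is impossible. By Lemma \ref{lemma: level zero} again, of two points with opposite indices one is abelian and the other is dihedral.
\end{proof}

\begin{prop}\label{prop: p}
If $\psi$ is not small and $M_\varphi(t^p\lambda^q)$ is $SU(2)$-abelian, then $|p|\in\{1,2\}$.
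\end{prop}
\begin{proof}
Let $K$ be a component of $Z$ containing an abelian point and a dihedral point $d$. Proposition \ref{prop: alpha}(4), applied at $d$, shows that $p\neq0$. Assume that $p>0$, and consider the continuous function $h=\alpha+q\beta/p$ from $Z$ to $\R/\pi\Z$.

Remove the finitely many abelian points from $K$, and let $K'$ be the component of $d$ in what remains. The closure of $K'$ contains an abelian point. Hence the connected set $h(K')$ contains $\pi/2$ and has $0$ in its closure.

All points of $K'$ are irreducible, so $h(K')$ avoids the multiples of $\varepsilon\pi/p$. These multiples include $0$, and they cut the circle into open arcs of length $\varepsilon\pi/p$. One of these arcs has $0$ as an endpoint and contains $\pi/2$. Therefore $\varepsilon\pi/p>\pi/2$, that is, $p<2\varepsilon$. This leaves only $p=1$ and $p=2$.
\end{proof}

\begin{prop}\label{prop: q}
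Let $t^p\lambda^q$ and $t^{p'}\lambda^{q'}$ be $SU(2)$-abelian slopes of $M_\varphi$ with $p,p'\in\{1,2\}$. Then $s=q/p$ and $s'=q'/p'$ satisfy $|s'-s|\le1$.
\end{prop}
\begin{proof}
Both numbers lie in $\frac12\Z$, so suppose that $s'-s\ge3/2$. By Proposition \ref{prop: alpha}(4), the functions $\alpha+s\beta$ and $\alpha+s'\beta$ never vanish in $\R/\pi\Z$ on $Z\setminus Z_0$. Let $h$ and $h'$ be their lifts to $(0,\pi)$. Then
\[
h'-h=(s'-s)\beta+k\pi,
\]
where $k$ is a locally constant integer function on $Z\setminus Z_0$.

Let $(\xi,\pi)$ be a point of $Z_\pi$; one exists because $D_\varphi$ is a rotation. By Lemma \ref{lemma: components} and boundary bumping, its component in $Z\setminus Z_0$ contains points with $\beta$ arbitrarily small. Since $h'-h>-\pi$, we get $k\ge-1$ on this component. At $(\xi,\pi)$ it follows that $h'-h\ge\pi/2$, and hence $h(\xi,\pi)<\pi/2$.

The same holds at $(-\xi,\pi)$, so $0<h(\xi,\pi)+h(-\xi,\pi)<\pi$. However, by Proposition \ref{prop: alpha}(3) this sum is congruent to $2s\pi\equiv0$ modulo $\pi$. This is a contradiction.
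\end{proof}

\section{The main theorems}\label{sec: main}

\begin{proof}[Proof of Theorem \ref{teo: main}]
The manifolds $X(\gamma_N)$ are $SU(2)$-abelian by Corollary \ref{cor: X}. The matrix of $R^2L^2$ is $\left[\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right]$, so \eqref{eq: homology} gives
\[
H_1(X(\gamma_N);\Z)\cong\Z/2\Z\oplus\Z/4\Z\oplus\Z/p\Z,
\]
where $p=N$ for $N$ odd and $p=2N$ for $N$ even. For $N\ge1$ these groups are finite and have distinct orders.

The monodromy of $X$ has trace $-6$, so $X$ is hyperbolic. By Thurston's Dehn surgery theorem only finitely many of its fillings are not hyperbolic, and by \cite{LM} there are at most ten of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo: classification}]
Part (1) is Corollary \ref{cor: X} together with Proposition \ref{prop: small}. If $\psi$ is not small, Proposition \ref{prop: p} shows that every $SU(2)$-abelian slope has $q/p\in\frac12\Z$. By Proposition \ref{prop: q} these ratios lie in an interval of length $1$, so there are at most three of them.
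\end{proof}

\begin{rmk}
For $N$ even, $H_1(X(\gamma_N);\Z)$ needs three generators. Thus infinitely many of our hyperbolic examples have Heegaard genus at least three. They are out of reach of the criterion in \cite{SZa}, which concerns branched double covers of knots with at most three bridges.
\end{rmk}

\section{Applications}\label{sec: applications}
Let $K\subset S^3$ be a knot with exterior $E(K)$, meridian $\mu_K$ and longitude $\lambda_K$, and let $m$ be an odd integer. The pair $\{\gamma_\infty,t\}$ is a basis of $\pi_1(\partial X)$. Let $Y(K,m)=X\cup E(K)$ be the closed manifold obtained by identifying $\gamma_\infty$ with $\mu_K$ and $t$ with $\mu_K^{(m+1)/2}\lambda_K$. Then $\lambda=t^2\gamma_\infty^{-1}$ is identified with $\mu_K^m\lambda_K^2$.

\begin{teo}\label{teo: gluing}
The manifold $Y(K,m)$ is $SU(2)$-abelian if and only if the surgery $S^3_{m/2}(K)$ is $SU(2)$-abelian.
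\end{teo}
\begin{proof}
An irreducible representation of $\pi_1(S^3_{m/2}(K))$ gives one of $\pi_1(E(K))$ that kills $\lambda$. It extends over $X$ by sending $a$ and $b$ to $1$. This proves one direction.

Conversely, suppose that $S^3_{m/2}(K)$ is $SU(2)$-abelian, and let $\rho$ be a representation of $\pi_1(Y(K,m))$. If $\rho$ were irreducible on $\pi_1(X)$, then by Proposition \ref{prop: X} it would kill $\mu_K$ but not $t$. This is impossible, because $\mu_K$ normally generates $\pi_1(E(K))$.

So $\rho$ is abelian on $\pi_1(X)$, and it kills $\lambda$. Its restriction to $\pi_1(E(K))$ then factors through the surgery, and is therefore abelian. The image of this restriction is generated by $\rho(\mu_K)$, which lies in $\rho(\pi_1(X))$. Hence $\rho$ is abelian.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: toroidal}]
The pretzel knot $K=P(-2,3,7)$ is hyperbolic. Its $37/2$-surgery is one of Motegi's $SU(2)$-abelian graph manifolds, see \cite[Section 7]{SZa}. By Theorem \ref{teo: gluing}, $Y(K,37)$ is $SU(2)$-abelian. Its JSJ pieces are $X$ and $E(K)$.
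\end{proof}

\section{L-spaces}\label{sec: L-spaces}
We work with coefficients in $\Z/2\Z$. The mapping classes $R$ and $L^{-1}$ are Dehn twists of the same handedness about two curves meeting once. Put $h=(RL^{-1})^3=(RL^{-1}R)^2$, a central element of $\Gamma$. We use two known results.

\begin{teo}[{\cite[Theorem 4.1]{Bal}}]\label{teo: Baldwin}
If $\psi$ is a positive word and $d\in\{-1,0,1\}$, then the open book with page $F$ and monodromy $\psi h^d$ is an L-space.
\end{teo}

\begin{teo}[{\cite[Proposition 2.1]{OS}}]\label{teo: OS}
Let $M$ be a compact oriented $3$-manifold with torus boundary, and let $\{\gamma,\gamma'\}$ be a basis of $\pi_1(\partial M)$. Suppose that $M(\gamma)$ and $M(\gamma')$ are L-spaces, and that $|H_1(M(\gamma\gamma'))|=|H_1(M(\gamma))|+|H_1(M(\gamma'))|$. Then $M(\gamma\gamma')$ is an L-space.
\end{teo}

\begin{proof}[Proof of Theorem \ref{teo: L-space}]
The filling $M_\varphi(t)$ is the open book with monodromy $\varphi$. So Theorem \ref{teo: Baldwin} with $d=0$ covers the first row of Table \ref{table}.

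Let $\varphi=-\psi$. A direct computation from \eqref{eq: RL} shows that $\iota=h^{-1}$ and that $\iota^2$ is conjugation by $\lambda$. Hence $t$ and $t'=t\lambda^{-1}$ act on $\pi_1(F)$ by $\psi h^{-1}$ and $\psi h$. By Theorem \ref{teo: Baldwin}, both $M_\varphi(t)$ and $M_\varphi(t')$ are L-spaces.

For coprime $m,n\ge0$, the first homology of $M_\varphi(t^m(t')^n)$ has order $(m+n)(\Tr A+2)$ by \eqref{eq: homology}. This is additive in $(m,n)$. Theorem \ref{teo: OS} and induction on the Farey tree show that all these fillings are L-spaces.

The slope $t^m(t')^n$ has $p=m+n$ and $r=m-n$, so we have covered every slope with $|p|\ge|r|$. These include $\gamma_\infty$ and all $\gamma_N$ with $N\ne0$. The only slope left in Table \ref{table} is $\gamma_0=\lambda$, whose filling is not a rational homology sphere.
\end{proof}

\end{document}
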